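\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\NA}{NA}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\aco}{aco}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\begin{document}
\title[Norm attaining endomorphisms]{Norm attaining endomorphisms and the Radon--Nikod\'ym property}
\author{Claude}
\date{Autonomous unpublished manuscript}

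\begin{abstract}
We prove that a real or complex Banach space $X$ has the Radon--Nikod\'ym property if and only if, for every equivalent norm, the norm attaining operators from $X$ into itself are dense. Thus one norm can replace the two norms in the theorem of Bourgain and Huff, which answers a question recorded by Mart\'in. In fact, if $X$ fails the Radon--Nikod\'ym property and $T$ is any isomorphism of $X$ other than a multiple of the identity, then after an arbitrarily small change of the norm, $T$ is not a limit of norm attaining operators.

We also show, by a variational argument, that a generic equivalent norm on a separable space has Lindenstrauss' property $A$. So on a separable space without the Radon--Nikod\'ym property, the norms for which denseness fails form a dense set of the first category.
\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

Let $X$ and $Y$ be Banach spaces over the real or complex field $\K$, and let $\T$ be the set of scalars of modulus one. We write $B_X$ and $S_X$ for the closed unit ball and the unit sphere of $X$, and $\cL(X,Y)$ for the space of bounded linear operators, with $\cL(X)=\cL(X,X)$. An operator $T$ \emph{attains its norm} if $\|Tx\|=\|T\|$ for some $x\in B_X$. It \emph{strongly attains its norm} if, in addition, every sequence $\{x_n\}$ in $B_X$ with $\|Tx_n\|\to\|T\|$ has a subsequence converging to a point of $\T x$. Following Lindenstrauss \cite{Lin63}, $X$ has \emph{property $A$} if the norm attaining operators are dense in $\cL(X,Y)$ for every $Y$. Background can be found in the survey \cite{Aco06}.

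Let $\cN(X)$ be the set of all equivalent norms on $X$. It is a complete metric space under
\[ d(p,r)=\sup_{x\neq 0}\Big|\log\frac{p(x)}{r(x)}\Big|. \]
For $p\in\cN(X)$, we denote by $B_p$ its closed unit ball. For $T\in\cL(X)$ we put $\|T\|_p=\sup\{p(Tx):x\in B_p\}$, and $\NA(X,p)$ is the set of those $T$ for which this supremum is attained. All the norms $\|\cdot\|_p$ define the same topology on $\cL(X)$. An operator is \emph{non-scalar} if it is not a multiple of the identity $I$.

Bourgain \cite{Bou77} proved that the Radon--Nikod\'ym property (RNP) implies property $A$, and he obtained a converse in terms of bounded closed convex sets. Refining the converse, Huff \cite{Huf80} showed that every space $X$ without the RNP has two equivalent norms $p_1$ and $p_2$ such that the norm attaining operators from $(X,p_1)$ into $(X,p_2)$ are not dense. The operator which cannot be approximated there is the identity. Since the identity attains its norm when $p_1=p_2$, this leaves the following question, which Mart\'in lists among the main open problems on norm attaining operators \cite{Mar16}:
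\begin{quote}
\emph{If $X$ fails the RNP, is there an equivalent norm $p$ on $X$ such that $\NA(X,p)$ is not dense in $\cL(X)$?}
\end{quote}
The answer is known to be positive when $X$ is isomorphic to a square $Z\oplus Z$, because Huff's two norms can then be placed on the two summands. This use of a direct sum goes back to \cite{Lin63}. To our knowledge the general case has remained open. A space without the RNP need not split into two infinite dimensional summands at all, as Koszmider's indecomposable $C(K)$ space shows \cite{Kos04}.

In this paper we give a positive answer for every real or complex Banach space. The roles of the two norms are played by two different regions of one unit sphere, and the operator carries the first region towards the second.

In section 2 we locate the two regions. We show that, after an arbitrarily small renorming, a non-scalar operator $T$ attains its norm at a point $v$ such that some functional norms $Tv$ but does not norm $v$.

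In section 3 we make the ball non-dentable near $v$ and we round it near the direction of $Tv$, using the seminorms of Bourgain. This gives the main result, Theorem~\ref{thm:main}. It says more than the question asks, since the operator can be prescribed and the new norm can be taken as close to the given one as we wish. We deduce the characterization of the RNP, and one-norm results for quasi norm attaining and minimum attaining operators.

In section 4 we use the Baire category method to show that a generic equivalent norm on a separable space has property $A$. Hence the dense set of norms found in section 3 is of the first category when $X$ is separable.

We close this section with the facts on dentability that we need. The convex and absolutely convex hulls of a set $C$ are denoted by $\co C$ and $\aco C$. A \emph{slice} of $C$ is a nonempty set of the form $\{x\in C:\ell(x)>t\}$, where $\ell$ is a continuous real-linear functional and $t$ is real. A Banach space fails the RNP if and only if it contains a nonempty separable bounded set whose slices have diameters bounded away from zero \cite[Chapters III and V]{DU77}. We call $T\in\cL(X)$ \emph{non-dentable} if there are a nonempty separable bounded set $C\subset X$ and $\delta>0$ such that
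\begin{equation}\label{eq:nd}
\diam T(\Sigma)\ge\delta\quad\text{for every slice $\Sigma$ of $C$.}
\end{equation}
In particular, $T$ is non-dentable whenever it is bounded below on a closed subspace which fails the RNP.

\section{Norming points of non-scalar operators}

The results of this section hold in every Banach space.

\begin{lem}\label{lem:pair}
Let $T\in\cL(X)$ be non-scalar and $\eta>0$. Then there are $u\in B_X$ and $g\in X^*$ such that
\[ \|g\|\le 1+\eta,\qquad |g(u)|\le 1\qquad\text{and}\qquad |g(Tu)|>\|T\|. \]
\end{lem}

\begin{proof}
We may assume that $\|T\|=1$. Suppose that there is no such pair. By homogeneity,
\begin{equation}\label{eq:hom}
|g(Tu)|\le\max\Big\{|g(u)|,\ \frac{\|g\|\,\|u\|}{1+\eta}\Big\}\qquad(u\in X,\ g\in X^*).
\end{equation}
Choose $x_n\in S_X$ and $f_n\in S_{X^*}$ with $f_n(Tx_n)\to1$. By \eqref{eq:hom} we have $|f_n(x_n)|\to1$, so we may assume that $f_n(x_n)\to\lambda\in\T$.

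Fix $z\in X$ and $w\in X^*$. Along a further subsequence, the limits
\begin{align*}
P(s,t)&=\lim_n\,(f_n+tw)\big(T(x_n+sz)\big),\\
Q(s,t)&=\lambda^{-1}\lim_n\,(f_n+tw)(x_n+sz)
\end{align*}
exist for all $s,t\in\K$. Both are polynomials of the form $1+as+bt+cst$. The coefficient of $st$ is $w(Tz)$ in $P$, and it is $\lambda^{-1}w(z)$ in $Q$. For $(s,t)$ near the origin we have
\[ |Q(s,t)|>\frac{(1+|t|\,\|w\|)(1+|s|\,\|z\|)}{1+\eta}, \]
and so \eqref{eq:hom} gives $|P|\le|Q|$ near the origin.

We claim that $P=Q$. In the complex case, $P/Q$ is holomorphic near the origin, has modulus at most one and takes the value one at the origin. So the claim follows from the maximum modulus principle. In the real case, $P$ and $Q$ are positive near the origin, so $Q-P\ge0$ there. The sum of the values of $Q-P$ at the four points $(\pm s,\pm t)$ is zero, and the claim follows again.

Therefore $w(Tz)=\lambda^{-1}w(z)$. As $\lambda$ does not depend on $z$ and $w$, we get $T=\lambda^{-1}I$, a contradiction.
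\end{proof}

We combine the lemma with a renorming along the orbits of $T$, of the kind commonly used to approximate the spectral radius by an operator norm.

\begin{prop}\label{prop:norming}
Let $T\in\cL(X)$ be non-scalar and $\eta>0$. Then there are a norm $p$ with $\|\cdot\|\le p\le(1+\eta)\|\cdot\|$, a point $v$ with $p(v)=1$ and a functional $g\in X^*$ with $|g|\le p$, such that
\[ |g(Tv)|=\|T\|_p\qquad\text{and}\qquad |g(v)|<1. \]
\end{prop}

\begin{proof}
Take $u$ and $g$ from Lemma~\ref{lem:pair} and choose $L$ with $\|T\|<L<|g(Tu)|$. Set
\[ p(x)=\max\Big\{\|x\|,\ \sup_{n\ge0}L^{-n}|g(T^nx)|\Big\}. \]
Then $\|\cdot\|\le p\le(1+\eta)\|\cdot\|$ and $|g|\le p$. Moreover $p(Tx)\le Lp(x)$ for all $x$.

The numbers $a_n=L^{-n}|g(T^nu)|$ tend to zero and satisfy $a_0\le1<a_1$. Let $m$ be the first index at which they take their largest value. Then $m\ge1$, $a_m>1$ and $a_{m-1}<a_m$. Put
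\[ v=\frac{T^{m-1}u}{L^{m-1}a_m}. \]
We have $\|v\|<1$ and
\[ L^{-n}|g(T^nv)|=\frac{a_{m-1+n}}{a_m}\le1\qquad(n\ge0), \]
with strict inequality for $n=0$ and equality for $n=1$. Hence $p(v)=1$, $|g(v)|<1$ and
\[ L=|g(Tv)|\le p(Tv)\le\|T\|_p\le L. \qedhere \]
\end{proof}

\section{Non-denseness of norm attaining endomorphisms}

The next lemma is a localized form of Bourgain's argument in \cite{Bou77}. The idea of summing the squared distances to a sequence of lines is his. A related argument for locally uniformly convex ranges appears in \cite[Section~2]{JMR23}.

\begin{lem}\label{lem:round}
Let $T\in\cL(X)$ with $\|T\|=1$, and let $\delta>0$. Let $K\subset2B_X$ be a set with a dense sequence $\{z_n\}_{n\ge1}$, such that $\diam T(\Sigma)\ge\delta$ for every slice $\Sigma$ of $K$. Given $f\in X^*$ with $\|f\|\le2$ and $\gamma>0$, define seminorms on $X$ by
\begin{equation}\label{eq:q}
d_n(y)=\dist(y,\K\,Tz_n),\qquad
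q(y)=\Big(|f(y)|^2+\gamma^2\sum_{n=1}^\infty2^{-n}d_n(y)^2\Big)^{1/2}.
\end{equation}
If $S\in\cL(X)$ and $\|S-T\|<\delta/200$, then $q\circ S$ does not attain its supremum over $K$ at any point $z\in K$ with $|f(Tz)|>1/2$.
\end{lem}

\begin{proof}
Put $\rho=\delta/200$ and suppose that the supremum is attained at such a point $z$. By the Hahn--Banach theorem there are $g_n\in X^*$ with $|g_n|\le d_n$ and $g_n(Sz)=d_n(Sz)$. Define a continuous real-linear functional by
\[ \ell(x)=2\RE\big(\overline{f(Sz)}\,f(Sx)\big)+2\gamma^2\sum_{n=1}^\infty2^{-n}d_n(Sz)\RE g_n(Sx). \]
We apply the identity $|a|^2-|b|^2=2\RE\big(\bar b(a-b)\big)+|a-b|^2$ to each term of $q^2$ and use $d_n(Sx)-d_n(Sz)\ge\RE g_n(Sx-Sz)$. For every $x\in K$ this gives
\begin{align*}
0&\ge q(Sx)^2-q(Sz)^2\\
&\ge\ell(x-z)+|f(Sx-Sz)|^2+\gamma^2\sum_{n=1}^\infty2^{-n}\big(d_n(Sx)-d_n(Sz)\big)^2.
\end{align*}

Fix $n$ with $\|z-z_n\|<\rho$ and $|f(Tz_n)|>1/2$, and consider the slice
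\[ \Sigma=\big\{x\in K:\ell(x)>\ell(z)-\rho^2\min\{1,\gamma^22^{-n}\}\big\}. \]
Let $x\in\Sigma$. The preceding inequality shows that
\[ |f(Sx-Sz)|<\rho\qquad\text{and}\qquad|d_n(Sx)-d_n(Sz)|<\rho. \]
Since $d_n(Sz)\le\|Sz-Tz\|+\|Tz-Tz_n\|<3\rho$, we get
\[ d_n(Sx-Sz)\le d_n(Sx)+d_n(Sz)<7\rho. \]

Now $f$ and $d_n$ together control the norm. Indeed, if $y=\lambda Tz_n+e$, then $|\lambda|/2\le|f(y)|+2\|e\|$, and so $\|y\|\le2|\lambda|+\|e\|\le4|f(y)|+9\|e\|$. Taking the infimum over $\lambda$, we obtain
\[ \|y\|\le4|f(y)|+9d_n(y)\qquad(y\in X). \]
It follows that $\|Sx-Sz\|<67\rho$. As $\|x-z\|\le4$, we have $\|Tx-Tz\|<71\rho$. Thus $\diam T(\Sigma)\le142\rho<\delta$, contrary to the hypothesis.
\end{proof}

\begin{thm}\label{thm:main}
Let $X$ be a real or complex Banach space and let $T\in\cL(X)$ be non-scalar and non-dentable. Then the set
\[ \big\{p\in\cN(X):T\notin\overline{\NA(X,p)}\big\} \]
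is dense in $\cN(X)$.
\end{thm}

\begin{proof}
Proposition~\ref{prop:norming} applies to every equivalent norm, so the norms satisfying its conclusion are dense in $\cN(X)$. It is therefore enough to approximate such a norm, which we denote by $\|\cdot\|$. After multiplying $T$ by a positive number, we have $v\in S_X$ and $g\in B_{X^*}$ with
\[ \|T\|=|g(Tv)|=1,\qquad|g(v)|<1. \]
Take any $\sigma>1$ with $\sigma^2<2$ and $\sigma^2|g(v)|<1$, and fix $M$ with $\sigma<M<\sigma^2$. We shall find $p$ with $d(p,\|\cdot\|)\le\log M$ and $T\notin\overline{\NA(X,p)}$. This suffices, since $\sigma$ can be arbitrarily close to one. Put $u=\sigma v$ and $f=\sigma g$, so that
\[ \|u\|=\sigma,\qquad\|f\|\le\sigma,\qquad|f(u)|<1,\qquad|f(Tu)|=\sigma^2. \]

First we construct the norm. Property \eqref{eq:nd} is preserved, with another $\delta$, when the set is translated and dilated. Hence there are a separable set $C$ and $\delta>0$ satisfying \eqref{eq:nd}, such that $u\in C$ and $C$ is so close to $u$ that $C\subset MB_X$ and $\sup_C|f|<1$. Let $K=\overline{\aco}\,C$. Then $K$ is separable,
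\[ u\in K\subset MB_X\qquad\text{and}\qquad\sup_K|f|<1. \]
Moreover $\diam T(\Sigma)\ge\delta$ for every slice $\Sigma=\{x\in K:\ell(x)>t\}$ of $K$. Indeed, $K=\overline{\co}(\T C)$, so there is $\theta\in\T$ for which $\Sigma'=\{x\in C:\ell(\theta x)>t\}$ is nonempty. Then $\Sigma'$ is a slice of $C$ and $\theta\Sigma'\subset\Sigma$.

Choose a dense sequence $\{z_n\}$ in $K$ and a number $0<\gamma\le1/8$ with
\[ \sigma+\gamma\le M,\qquad\sup_K|f|+\gamma M\le1. \]
Let $q$ be given by \eqref{eq:q}. Since $|f|\le q\le|f|+\gamma\|\cdot\|$, we have $q\le M\|\cdot\|$ on $X$ and $q\le1$ on $K$. Let $p_0$ be the Minkowski functional of $\overline{\co}(K\cup B_X)$. It is a norm with $M^{-1}\|\cdot\|\le p_0\le\|\cdot\|$. We define
\[ p=\max\{p_0,q\}. \]
Then $M^{-1}\|\cdot\|\le p\le M\|\cdot\|$ and
\begin{equation}\label{eq:ball}
K\subset B_p\subset\overline{\co}(K\cup B_X).
\end{equation}

Next choose $0<\rho\le\min\{\delta/200,\,1/16\}$ so small that
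\[ m_0:=M(1+\rho)<\sigma^2(1-\rho). \]
Let $S\in\cL(X)$ satisfy $\|S-T\|<\rho$, and put $m=\|S\|_p$. We claim that $S\notin\NA(X,p)$. Since $u\in B_p$,
\[ m\ge p(Su)\ge|f(Su)|\ge\sigma^2(1-\rho)>m_0. \]
On the other hand, $\|S\|\le1+\rho$ gives
\begin{equation}\label{eq:small}
p(Sb)\le m_0\quad(b\in B_X),\qquad\|Sx\|\le m_0\quad(x\in K).
\end{equation}

Suppose that $p(Sz)=m$ for some $z\in B_p$. By \eqref{eq:ball}, $z$ is a limit of points $\lambda_jx_j+(1-\lambda_j)b_j$ with $x_j\in K$, $b_j\in B_X$ and $0\le\lambda_j\le1$. By \eqref{eq:ball} and \eqref{eq:small},
\[ m\le\liminf_j\big(\lambda_jm+(1-\lambda_j)m_0\big). \]
Hence $\lambda_j\to1$ and $z\in K$. Now \eqref{eq:small} shows that $p_0(Sz)\le\|Sz\|\le m_0<m$, and so $q(Sz)=m$. Since $q(Sx)\le p(Sx)\le m$ for all $x\in K$, the function $q\circ S$ attains its supremum over $K$ at $z$. Finally, $m>1$, while $\|Sz\|$, $\|f\|$ and $\|z\|$ are less than $2$. Therefore
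\[ |f(Tz)|\ge q(Sz)-\gamma\|Sz\|-|f(Sz-Tz)|>1-2\gamma-4\rho\ge\frac12. \]
This contradicts Lemma~\ref{lem:round} and proves the claim. So no operator within distance $\rho$ of $T$ belongs to $\NA(X,p)$.
\end{proof}

We can now answer the question stated in the introduction.

\begin{cor}\label{cor:rnp}
For a real or complex Banach space $X$ of dimension at least two, the following conditions are equivalent.
\begin{enumerate}
\item[$(a)$] $X$ has the RNP.
\item[$(b)$] $\NA(X,p)$ is dense in $\cL(X)$ for every $p\in\cN(X)$.
\item[$(c)$] $\NA(X,p)$ is dense in $\cL(X)$ for every $p$ in some nonempty open subset of $\cN(X)$.
\item[$(d)$] There is a non-scalar $T\in\cL(X)$, bounded below, such that $T\in\overline{\NA(X,p)}$ for every $p$ in some nonempty open subset of $\cN(X)$.
\end{enumerate}
\end{cor}

\begin{proof}
The RNP is an isomorphic property and it implies property $A$ (\cite{Bou77}; see \cite[Proposition~1.1]{JMR23} for a statement covering both fields). This gives $(a)\Rightarrow(b)$, and $(b)\Rightarrow(c)$ is trivial. For $(c)\Rightarrow(d)$, take nonzero $x_0\in X$ and $x_0^*\in X^*$ with $x_0^*(x_0)=0$. The operator $Tx=x+x_0^*(x)x_0$ is non-scalar and invertible. Finally, if $X$ fails the RNP, then every operator on $X$ which is bounded below is non-dentable. Hence Theorem~\ref{thm:main} gives $(d)\Rightarrow(a)$.
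\end{proof}

\begin{rem}
By the proof, a rank-one perturbation of the identity is enough to detect the failure of the RNP. So no assumption on the supply of operators on $X$ is needed. Neither hypothesis in Theorem~\ref{thm:main} can be omitted. A multiple of the identity attains its norm for every $p$, and a rank-one operator lies in $\overline{\NA(X,p)}$ for every $p$ by the Bishop--Phelps theorem \cite{BP61}.
\end{rem}

Since the operator in Theorem~\ref{thm:main} can be invertible, the result passes to two related notions. An operator $S$ on $(X,p)$ \emph{quasi attains its norm} if $p(y)=\|S\|_p$ for some $y\in\overline{S(B_p)}$. It is \emph{minimum attaining} if $\inf\{p(Sx):p(x)=1\}$ is attained. Characterizations of the RNP by the denseness of such operators between two spaces are given in \cite{CCJM20} and \cite{GMMR24}, respectively.

\begin{cor}\label{cor:quasi}
Suppose that $X$ fails the RNP. Then, for every $p$ in a dense subset of $\cN(X)$, neither the quasi norm attaining operators nor the minimum attaining operators on $(X,p)$ are dense in $\cL(X)$.
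\end{cor}

\begin{proof}
Fix a non-scalar invertible $T$, and let $p$ belong to the dense set given by Theorem~\ref{thm:main}. Then $T$ has an open neighborhood $V$ which consists of invertible operators and misses $\NA(X,p)$. For $S\in V$ the set $S(B_p)$ is closed, so $S$ does not quasi attain its norm. Also, $S^{-1}$ is minimum attaining if and only if $S$ attains its norm. Thus the nonempty open set $\{S^{-1}:S\in V\}$ contains no minimum attaining operator.
\end{proof}

\section{Denseness of strongly norm attaining operators for generic norms}

Following Schachermayer \cite{Sch83}, a norm $p$ on a separable infinite dimensional space $X$ has \emph{property $\alpha$} with constant $\rho\in[0,1)$ if there are sequences $\{x_n\}$ in $X$ and $\{f_n\}$ in $X^*$ such that
\begin{equation}\label{eq:alpha}
B_p=\overline{\aco}\{x_n:n\ge1\},\qquad f_n(x_n)=1,\qquad|f_n(x_m)|\le\rho\quad(m\neq n).
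\end{equation}
In this case $|f_n|\le p$ and $p(x_n)=1$. Renormings with property $\alpha$ were constructed in \cite{Sch83} and \cite{GT93}. We need them arbitrarily close to a given norm, and we include a proof of this version.

\begin{lem}\label{lem:alpha}
If $X$ is separable and infinite dimensional, then the norms with property $\alpha$ are dense in $\cN(X)$.
\end{lem}

\begin{proof}
Let $\|\cdot\|$ be any equivalent norm and $0<\eps<1$. Put
\[ R=1+\eps,\qquad\tau=\frac{\eps^2}{4},\qquad\rho=\frac{R+R\tau}{R+2\tau}<1. \]
Let $\{u_k\}$ be dense in $S_X$. We construct $x_n$ and $f_n$, two at a time, so that the last two conditions in \eqref{eq:alpha} hold and
\[ \|x_n\|=R,\qquad\|f_n\|\le\rho,\qquad u_k=\tfrac12(x_{2k-1}+x_{2k}). \]
Then $B_X\subset\overline{\aco}\{x_n\}\subset RB_X$, and the lemma follows.

Suppose that $x_n$ and $f_n$ have been chosen for $n\le2k-2$. Write $u=u_k$ and take $u^*\in S_{X^*}$ with $u^*(u)=1$. Let $G$ be the span of $u,x_1,\dots,x_{2k-2}$, and choose a finite set $\Phi\subset S_{X^*}$ with $\max_{\varphi\in\Phi}|\varphi(y)|\ge\|y\|/2$ for $y\in G$. Let $Z$ be the intersection of the kernels of $u^*,f_1,\dots,f_{2k-2}$ and of the members of $\Phi$. Then $Z$ is infinite dimensional and
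\[ \|z+y\|\ge\max\big\{\|y\|/2,\ \|z\|-\|y\|\big\}\ge\|z\|/3\qquad(z\in Z,\ y\in G). \]

For $e\in S_Z$, let $t(e)$ be the unique positive number with $\|u+t(e)e\|=R$. The function $t$ is continuous, being the reciprocal of the Minkowski functional of $RB_X-u$. So the odd function $t(e)-t(-e)$ vanishes somewhere on the connected set $S_Z$. This gives $z\in Z$ such that both points $x_\pm=u\pm z$ have norm $R$. Since $\|z\|\ge\eps$, we have $\dist(z,G)\ge\eps/3$. Hence there is $w\in X^*$ which vanishes on $G$, with $w(z)=1$ and $\|w\|\le3/\eps$.

Choose $g_\pm\in S_{X^*}$ with $g_\pm(x_\pm)=R$ and set
\[ f_\pm=\frac{g_\pm+\tau(u^*\pm w)}{R+2\tau}. \]
The functional $u^*\pm w$ equals $2$ at $x_\pm$, vanishes at $x_\mp$, and has modulus at most $R$ at $x_1,\dots,x_{2k-2}$. Its norm is at most $4/\eps$. Thus $f_\pm(x_\pm)=1$, and
\[ \|f_\pm\|\le\rho,\qquad|f_\pm(x_\mp)|\le\rho,\qquad|f_\pm(x_n)|\le\rho\quad(n\le2k-2). \]
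Also $|f_n(x_\pm)|=|f_n(u)|\le\rho$ for $n\le2k-2$. We take $(x_+,f_+)$ and $(x_-,f_-)$ as the next two pairs.
\end{proof}

The next proof uses the Baire category scheme of \cite{DGZ93}, in the form applied by Kim and Lee \cite[Section~3]{KL09} to a norming set of uniformly strongly exposed points, together with the rank-one perturbation of \cite{Lin63, Sch83}. Here the exposed points belong to a nearby ball, which changes with the required accuracy. In this section, for $S\in\cL(X,Y)$ and $r\in\cN(X)$, we write $\|S\|_{r,Y}=\sup_{x\in B_r}\|Sx\|$, and $\dist_r$ is the distance in the norm $r$.

\begin{thm}\label{thm:generic}
Let $X$ be a separable infinite dimensional Banach space. There is a dense $G_\delta$ subset $\mathcal G$ of $\cN(X)$ with the following property: for every $r\in\mathcal G$ and every nonzero Banach space $Y$, the strongly norm attaining operators from $(X,r)$ into $Y$ contain a dense $G_\delta$ subset of $\cL(X,Y)$. In particular, $(X,r)$ has property $A$.
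\end{thm}

\begin{proof}
For $k\ge2$, let $\mathcal O_k$ be the set of all $r\in\cN(X)$ for which there are $h\in(0,1]$ and a norm $p$ having property $\alpha$ with constant $1-h$, such that $d(p,r)<h/k^2$. This set is open, and it is dense by Lemma~\ref{lem:alpha}. So $\mathcal G=\bigcap_k\mathcal O_k$ is a dense $G_\delta$ set.

Fix $r\in\mathcal G$ and $Y$. For $j\ge1$, let $U_j$ be the set of all $S\in\cL(X,Y)$ for which there are $x_0\in X$ and $\beta>0$ such that
\[ x\in B_r,\quad\|Sx\|>\|S\|_{r,Y}-\beta\quad\Longrightarrow\quad\dist_r(x,\T x_0)\le1/j. \]
The set $U_j$ is open, because $x_0$ and $\beta/3$ work for every $S'$ with $\|S'-S\|_{r,Y}<\beta/3$. It is also invariant under multiplication by positive numbers.

To see that $U_j$ is dense, let $T\neq0$ and $k\ge32j$. Take $p$ and $h$ as in the definition of $\mathcal O_k$, with sequences $\{x_n\}$ and $\{f_n\}$ as in \eqref{eq:alpha}. Put $\eps=1/k$ and $\kappa=h/k^2$, so that $e^{-\kappa}p\le r\le e^{\kappa}p$ and $e^{2\kappa}<2$. We may assume that $\|T\|_{p,Y}=1$. Choose $n$ with $\|Tx_n\|>e^{-\kappa}$ and define
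\[ Sx=Tx+\eps f_n(x)Tx_n. \]
Then $\|S-T\|_{r,Y}\le e^{\kappa}\eps\le2\|T\|_{r,Y}/k$. Since $k$ can be arbitrarily large, it remains to check that $S\in U_j$.

We have $e^{-\kappa}(1+\eps)<\|Sx_n\|\le1+\eps$, and $\|Sx_m\|\le1+\eps-\eps h$ for $m\neq n$. Let $x$ be a finite absolutely convex combination of the points $x_m$ in which $x_n$ has coefficient $\lambda$. Then $\|Sx\|\le1+\eps-\eps h(1-|\lambda|)$ and $\dist_p(x,\T x_n)\le2(1-|\lambda|)$. By continuity,
\begin{equation}\label{eq:peak}
\|Sx\|\le1+\eps-\frac{\eps h}{2}\dist_p(x,\T x_n)\qquad(x\in B_p).
\end{equation}
Now let $x\in B_r$ satisfy $\|Sx\|>e^{-\kappa}\|S\|_{r,Y}$. Since $\|S\|_{r,Y}>e^{-2\kappa}(1+\eps)$, the point $x'=e^{-\kappa}x$ of $B_p$ satisfies
\[ \|Sx'\|>e^{-4\kappa}(1+\eps)\ge1+\eps-8\kappa. \]
By \eqref{eq:peak}, $\dist_p(x',\T x_n)<16\kappa/(\eps h)=16/k$. Hence
\[ \dist_r(x,\T e^{\kappa}x_n)\le16e^{2\kappa}/k\le1/j, \]
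and so $S\in U_j$.

By Baire's theorem, $\bigcap_jU_j$ is a dense $G_\delta$ set. Let $S$ belong to it, and let $\{y_i\}$ be a sequence in $B_r$ with $\|Sy_i\|\to\|S\|_{r,Y}$. For each $j$, this sequence is eventually within $1/j$ of a compact set. So it is totally bounded, and a subsequence converges to a point where $S$ attains its norm. If $y$ and $y'$ are two such points, then $\dist_r(y',\T y)\le2/j$ for every $j$, that is, $y'\in\T y$. Therefore $S$ strongly attains its norm.
\end{proof}

Corollary~\ref{cor:rnp} and Theorem~\ref{thm:generic} together give the following alternative.

\begin{cor}
Let $X$ be a separable Banach space, and let $\mathcal E$ be the set of all $p\in\cN(X)$ for which $\NA(X,p)$ is not dense in $\cL(X)$. If $X$ has the RNP, then $\mathcal E$ is empty. Otherwise $\mathcal E$ is dense and of the first category in $\cN(X)$.
\end{cor}

\end{document}
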